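\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kn}{\mathbb{K}_n}
\newcommand{\On}{\mathcal{O}_n}
\newcommand{\on}{\mathfrak{o}_n}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Complexity of Discrete Tomography]{The Complexity of Discrete Tomography\\ of Planar Model Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To reconstruct a finite part of a mathematical quasicrystal from its $X$-rays, one also has to locate the window. For cyclotomic model sets with a polytopal window, and two $X$-rays with at most $s$ lines each, we show that the worst-case number of window positions needed is $\Theta(s^{2\kappa})$, where $\kappa$ is an explicit invariant of the window and the directions. All these positions can be tested with $O(s^{2\kappa})$ operations if $\kappa\ge3$, which is optimal, and with $s^{17/4+o(1)}$ operations otherwise. For three or more directions, consistency, reconstruction and uniqueness are shown to be NP-hard for every window.
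\end{abstract}

\maketitle

\section{Introduction}

In \emph{discrete tomography}, a finite point set is to be recovered from its \emph{$X$-rays}, that is, from the numbers of its points on the lines in a few given directions. Much of the motivation comes from electron microscopy, where the points are atoms. For a crystal, the ground set is a lattice. Two directions then lead to a network flow problem, while three or more lead to NP-hard problems (Gardner \emph{et al.}, 1999).

For a quasicrystal, the ground set is a \emph{model set}, which is selected from a lattice of higher dimension by a \emph{window} $W$ in an internal space $\R^d$. The data do not say where in this aperiodic structure the specimen lies. In effect, a translation of the window is an additional unknown.

Baake, Gritzmann, Huck, Langfeld and Lord (2006) dealt with this difficulty for \emph{cyclotomic} model sets with polytopal windows. If each $X$-ray has at most $s$ occupied lines, their algorithm spends $O(s^{2d+2})$ operations on listing $O(s^{2d})$ patches, and then solves a classical tomographic problem on each patch. For two directions, this takes polynomial time in the real RAM model; with the flow algorithm of Chen \emph{et al.} (2022), the total is $s^{2d+2+o(1)}$. The approach has been extended to Penrose model sets (Baake \& Huck, 2007), to more general modules (Gritzmann \& Langfeld, 2008) and to icosahedral model sets (Huck, 2009a). We know of no better exponent and of no lower bound. For three or more directions, Baake \& Huck (2007) expected NP-hardness in the Penrose case, and we are not aware of a published proof.

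Our main result determines the number of patches that are really needed, and removes the cost of treating them one at a time. To each polytopal window and each pair of directions, we attach an integer $\kappa\le d$, which equals $d$ apart from exceptional directions. We show that $O(s^{2\kappa})$ patches always suffice and that $\Omega(s^{2\kappa})$ can be necessary. For $\kappa\ge3$, we find and test all of them with $O(s^{2\kappa})$ operations in total. The standard windows with eightfold, tenfold and twelvefold symmetry have $\kappa=2$. For them, the exponent drops from $6$ to $4.25+o(1)$, against a lower bound of $4$. Even for the bare decision problem, an exponent below $2\kappa$ would beat exhaustive search for satisfiability with clauses of unbounded length. Finally, we prove the expected NP-hardness for every window and every choice of three or more directions.

The methods have several sources. Testing feasibility by a generic determinant goes back to work on matchings and matroid intersection; see Lov\'asz (1979), and Harvey (2009) for recursive updates. We combine it with a simple hierarchical cutting (compare Chazelle, 1993) and with elimination for Cauchy-like matrices (Gohberg \emph{et al.}, 1995). The closest work in spirit is that of Bringmann \emph{et al.} (2021) on the Fr\'echet distance under translation. They also process the cells of an arrangement in batches. From them we take the idea of storing two choices in one coordinate of a translation, on top of the splitting of variables due to Williams (2005).

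Sections~\ref{sec:alg} and~\ref{sec:model} contain the algebraic tools and the definition of $\kappa$. The problems and results are stated in Section~\ref{sec:results}, and the proofs follow in Section~\ref{sec:proofs}.

\section{Algebraic Background and Notation}\label{sec:alg}

Fix $n\ge3$ and a primitive $n$th root of unity $\zeta_n$, and put
\[
\Kn=\mathbb{Q}(\zeta_n),\quad \On=\Z[\zeta_n],\quad \on=\Z[\zeta_n+\bar\zeta_n],\quad h=\phi(n)/2-1,\quad d=2h .
\]
We refer to Washington (1997) for these rings. Choose automorphisms $\sigma_1,\dots,\sigma_h$ of $\Kn$, one from each complex conjugate pair that does not contain the identity. The \emph{star map} is
\[
z\longmapsto z^\star=(\sigma_1(z),\dots,\sigma_h(z))\in\mathbb{C}^h\cong\R^d .
\]
For real $\xi\in\Kn$, one has $\xi^\star\in\R^h$, and $\{(\xi,\xi^\star)\mid\xi\in\on\}$ is a lattice in $\R^{h+1}$. Elements of $\Kn$ are encoded by their coordinates in the basis $1,\zeta_n,\dots,\zeta_n^{\phi(n)-1}$. We write $\|\cdot\|$ for the maximum norm.

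\begin{lemma}\label{lem:approx}
Let $h\ge1$. There is a non-zero $\theta\in\on$ with $\|\theta^\star\|\le1/2$. Moreover, given $k\in\mathbb{N}$ and a rational point $x$ in a fixed bounded subset of $\R^h$, one can compute in polynomial time an element $\xi\in\on$ with $\|\xi^\star-x\|\le2^{-k}$ whose coordinates have $O(k)$ bits.
\end{lemma}

\begin{proof}
Minkowski's convex body theorem yields $\theta$. Fix $\xi_1,\dots,\xi_h\in\on$ whose star images form a basis of $\R^h$. For each $j$, the vectors $(\theta^j\xi_i)^\star$ again form a basis. They have norm $O(2^{-j})$, and the coefficients of $x$ in this basis are bounded by $2^{O(j)}$. Take $j=k+O(1)$ and round the coefficients to integers.
\end{proof}

The next fact is a standard property of Bohr sets.

\begin{lemma}\label{lem:bohr}
Let $a_1,\dots,a_l$ be linear forms on a finite-dimensional real space $V$, and let $\varepsilon>0$. The set of those $\psi\in V$ for which all $a_i(\psi)$ are within $\varepsilon$ of an integer is relatively dense in $V$.
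\end{lemma}

\begin{proof}
Cover $(\R/\Z)^l$ by finitely many boxes of side $\varepsilon$. For each box that meets the image of $V$, fix a vector that is mapped into it. Subtracting one of these finitely many vectors moves any given point of $V$ into the set in question.
\end{proof}

Throughout, $\omega\in(2,3)$ is a number such that $k\times k$ matrices can be multiplied with $O(k^\omega)$ operations by a bilinear scheme with rational coefficients. Any $\omega\in(9/4,3)$ will do (OpenAI, 2026; see also Do\u{g}an \emph{et al.}, 2026). Determinants and inverses can be computed within the same bound (Bunch \& Hopcroft, 1974).

For a square matrix $M$ and a set $D$ of indices, $M[D]$ denotes the principal submatrix. If it is invertible, $M/D$ denotes its Schur complement in $M$. For disjoint $D$ and $D'$, one has
\begin{equation}\label{eq:schur}
\det M[D\cup D']=\det M[D]\cdot\det\bigl((M/D)[D']\bigr),\qquad (M/D)/D'=M/(D\cup D')
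\end{equation}
whenever the terms are defined.

Suppose that the indices $u$ carry distinct scalars $z_u$, and put $Z=\operatorname{diag}(z_u)$. We say that a matrix $M$ of order $k>w$ is \emph{stored with width $w$} if we are given its diagonal and matrices $P,Q$ of sizes $k\times w$ and $w\times k$ with $ZM-MZ=PQ$. For $k\le w$, the phrase means that all entries are given. The following is a block version of the elimination in Gohberg \emph{et al.} (1995).

\begin{lemma}\label{lem:elim}
Let $M$ have order $k$ and be stored with width $w$. Let $D$ and $U$ be disjoint sets of indices. Assume that, if $M[D]$ is invertible, then so is $M[D']$ for every $D'\subset D$. With $O(k^2\min(k,w)^{\omega-2})$ operations, one can compute $\det M[D]$ and, if this is non-zero, store $(M/D)[U]$ with width $w$.
\end{lemma}

\begin{proof}
This is clear for $k\le w$. Otherwise, let block $1$ consist of $\min(w,|D|)$ indices from $D$, and block $2$ of all other indices. Since $M_{uv}=(PQ)_{uv}/(z_u-z_v)$ for $u\ne v$, the blocks $M_{11},M_{12},M_{21}$ can be recovered with $O(kw^{\omega-1})$ operations. If $M_{11}$ is singular, then $\det M[D]=0$. If not, let $S$ be its Schur complement, and put
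\[
L=\begin{pmatrix}-M_{21}M_{11}^{-1}&I\end{pmatrix},\qquad R=\begin{pmatrix}-M_{11}^{-1}M_{12}\\ I\end{pmatrix}.
\]
From $LM=(0\;\;S)$ and $MR=\binom{0}{S}$, we get
\[
Z_2S-SZ_2=L(ZM-MZ)R=(LP)(QR).
\]
The matrices $LP$ and $QR$ and the diagonal of $S$ cost another $O(kw^{\omega-1})$ operations. By \eqref{eq:schur}, at most $\lceil k/w\rceil$ such rounds eliminate $D$. Finally, restrict to $U$, and recover all entries if $|U|\le w$.
\end{proof}

\section{Model Sets and Their Windows}\label{sec:model}

\subsection{Cyclotomic Model Sets}

A \emph{window} is a non-empty bounded set $W\subset\R^d$ that lies in the closure of its interior $W^\circ$. It defines the \emph{cyclotomic model sets}
\[
\varLambda_n(t,W)=t+\{z\in\On\mid z^\star\in W\},\qquad t\in\mathbb{C}\cong\R^2 .
\]
As in Baake \emph{et al.} (2006), the sets to be reconstructed are the finite subsets of the sets $\varLambda_n(t,\tau+W^\circ)$, with arbitrary $t$ and $\tau\in\R^d$. We call them \emph{admissible}. Thus, a finite set $F\subset\Kn$ is admissible if and only if it lies in one coset of $\On$ and $F^\star\subset\tau+W^\circ$ for some $\tau$.

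\subsection{The Exponent of a Polytopal Window}\label{sec:kappa}

Let $d\ge2$, and let $o_1,o_2\in\On\setminus\{0\}$ be non-parallel. Each $\sigma_j$ commutes with complex conjugation, so $\sigma_j(o_1)$ and $\sigma_j(o_2)$ are non-parallel as well. We may therefore identify $\R^h\times\R^h$ with the internal space through
\[
(x,y)\longmapsto\bigl(x_j\sigma_j(o_1)+y_j\sigma_j(o_2)\bigr)_{1\le j\le h}.
\]
Every point of $\Kn$ has the form $\xi o_1+\xi' o_2$ with real $\xi,\xi'\in\Kn$, and its star image is now $(\xi^\star,\xi'^\star)$. We call the line $\xi o_1+\R o_2$ a \emph{row} with \emph{position} $\xi^\star$, and $\R o_1+\xi' o_2$ a \emph{column} with position $\xi'^\star$.

Let $W$ be a convex polytope with $l$ facets, and write
\[
W^\circ=\{w\mid a_i(w)<b_i\text{ for }1\le i\le l\}
\]
with linear forms $a_i$. The $i$th facet is \emph{straight} if $a_i(x,y)$ depends only on $x$ or only on $y$, and \emph{oblique} otherwise. Let $\cS$ and $\cI$ be the index sets of the straight and the oblique facets, respectively. The rank of a set of indices is the rank of the corresponding forms.

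\begin{definition}
A set $\cT\subset\cS$ is \emph{balancing} if $\sum_{i\in\cI\cup\cT}\lambda_ia_i=0$ for suitable $\lambda_i>0$. We put
\[
\kappa=\kappa(W;o_1,o_2)=\max\{\rk(\cI\cup\cT)-\rk(\cT)\mid\cT\text{ is balancing}\}.
\]
\end{definition}

Since $W$ is bounded, $\cS$ itself is balancing. Hence $\kappa$ is well defined, and $0\le\kappa\le d$.

\subsection{Some Examples}\label{sec:examples}

If the oblique forms positively span the dual space, then $\varnothing$ is balancing and $\kappa=d$. This covers the first two of the following cases.

\begin{itemize}
\item[(a)] The subspaces $\{(x_j\sigma_j(o))_j\mid x\in\R^h\}$ for two non-parallel directions $o$ are complementary, so $a_i$ vanishes on at most one of them. Hence, if $o_1$ and $o_2$ avoid at most $l$ exceptional directions, all facets are oblique and $\kappa=d=\phi(n)-2$.
\item[(b)] The windows of the Ammann--Beenker, T\"ubingen triangle and shield tilings are a regular octagon, decagon and dodecagon. At least two pairs of opposite edges are always oblique, so $\kappa=2$ for \emph{every} pair of directions.
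\item[(c)] A centrally symmetric hexagon with four straight edges has $\kappa=1$. A product of two polytopes in $\R^h$ has $\kappa=0$.
\end{itemize}

\section{Problems and Main Results}\label{sec:results}

\subsection{Consistency, Reconstruction and Uniqueness}

We fix $n$, the star map, the window and $m\ge2$ pairwise non-parallel directions $o_1,\dots,o_m\in\On\setminus\{0\}$. All implied constants may depend on them. The $X$-ray $X_oF$ of a finite set $F$ assigns the number $|F\cap\ell|$ to each line $\ell$ parallel to $o$.

\emph{Data} are functions $p_1,\dots,p_m$ with values in $\mathbb{N}_0$, where $p_i$ is supported on finitely many lines $z+\R o_i$ with $z\in\On$. Let $s$ be the largest size of a support, and let $\beta$ be the largest bit length of an integer in the input. We may assume $s\ge2$, and we note that $\log s=O(\beta)$. A \emph{realization} is a finite set $F\subset\R^2$ with $X_{o_i}F=p_i$ for all $i$. A \emph{solution} is an admissible realization.

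\begin{quote}
\textsc{Consistency}. Decide whether given data have a solution.

\textsc{Reconstruction}. Decide this, and find a solution if there is one.

\textsc{Uniqueness}. Given an admissible set $F$, translated into $\On$, decide whether its $X$-rays have a solution other than $F$.
\end{quote}

\subsection{The Localization Problem}

The \emph{grid} $G\subset\Kn$ consists of the points that lie on a line of each of the $m$ supports. It has at most $s^2$ points and contains every realization. Its non-empty intersections with the cosets of $\On$ are its \emph{classes}.

\begin{proposition}[Baake \emph{et al.}, 2006, Theorem 1 and its proof]\label{prop:classes}
The grid has $O(1)$ classes. They can be computed with $O(s^2)$ operations on rational numbers with $O(\beta)$ bits.
\end{proposition}

For a class $E$ and $\tau\in\R^d$, define the \emph{patch} $E_\tau=\{e\in E\mid e^\star\in\tau+W^\circ\}$. The solutions are exactly the realizations that lie in some patch.

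\begin{quote}
\textsc{Localization}. Given data, find a list of pairs $(E,\tau)$ such that every listed patch $E_\tau$ contains a solution and every solution lies in a listed patch.
\end{quote}
In the list, a class is specified by its number.

\subsection{Main Results}

In the real RAM model, arithmetic operations and comparisons of real numbers have unit cost. Bit operations are counted on a random access machine. A polytope is \emph{algebraic} if its vertices have algebraic coordinates.

\begin{theorem}\label{thm:upper}
Let $m=2$ and $d\ge2$, and let $W$ be a convex polytope. In the real RAM model, \textsc{Localization}, \textsc{Consistency}, \textsc{Reconstruction} and \textsc{Uniqueness} can be solved deterministically with
\[
O(s^{2\kappa})\ \text{ operations if }\kappa\ge3,\qquad O(s^{2+\omega}\log s)\ \text{ operations if }\kappa\le2 .
\]
In both cases, the list produced has $O(s^{2\kappa})$ entries. If $W$ is algebraic, the same bounds, multiplied by $\beta^{O(1)}$, hold for the bit operations of a randomized algorithm with error probability at most $s^{-2}$.
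\end{theorem}

\begin{theorem}\label{thm:lower}
Let $m=2$, and let $W$ be a convex polytope with $\kappa\ge1$.
\begin{itemize}
\item[(a)] There are data with arbitrarily large $s$ for which $\Omega(s^{2\kappa})$ patches are needed if every solution is to lie in one of them.
\item[(b)] Let $W$ be algebraic and $0<\varepsilon\le1$. If \textsc{Consistency} can be solved with $O(s^{2\kappa-\varepsilon})\beta^{O(1)}$ bit operations, then the satisfiability of $L$ clauses of arbitrary length in $v$ variables can be decided in time $2^{(1-\varepsilon/(2\kappa))v}(v+L)^{O(1)}$. This holds for deterministic and for randomized algorithms.
\end{itemize}
\end{theorem}

Together with Section~\ref{sec:examples}(a), these theorems give an unconditional sharp bound.

\begin{corollary}
For $m=2$ and $\kappa\ge3$, the complexity of \textsc{Localization} is $\Theta(s^{2\kappa})$. In particular, if $\phi(n)\ge6$, it is $\Theta(s^{2\phi(n)-4})$ for every polytopal window and any two directions outside a finite exceptional set.
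\end{corollary}

\begin{theorem}\label{thm:np}
Let $m\ge3$. For every $n\ge3$, every window and every choice of directions, \textsc{Consistency}, \textsc{Reconstruction} and \textsc{Uniqueness} are NP-hard. For algebraic polytopes, the two decision problems are NP-complete. NP-hardness also holds for Penrose model sets.
\end{theorem}

\begin{remark}
For $\kappa\le2$, we determine the number of patches, but not the optimal running time. For $\kappa=2$, the gap between the exponents $4$ and $2+\omega$ disappears if the exponent of matrix multiplication is $2$; we have not been able to close it unconditionally.

Theorem~\ref{thm:lower}(b) is a lower bound under the hypothesis that satisfiability with clauses of unbounded length admits no such algorithm (Cygan \emph{et al.}, 2016). We do not use the Exponential Time Hypothesis, whose refutation was announced in October 2026, nor its strong form for clauses of bounded length. Kundu \emph{et al.} (2026) list the hypothesis needed here, in its deterministic form, among those not known to be ruled out.
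\end{remark}

\section{Analysis of the Problems and Proofs}\label{sec:proofs}

\subsection{Tractability for Two Directions}

Fix a class $E$, and put $q=|E|\le s^2$. We first arrange the relevant translations in a tree, and then express feasibility by principal minors of a single matrix.

Put $c_i(e)=a_i(e^\star)-b_i$, so that $e\in E_\tau$ if and only if $c_i(e)<a_i(\tau)$ for all $i$. For $i\in\cS$, let $c_i=\max_{e\in E}c_i(e)$. For these $i$, the value $c_i(e)$ depends only on the row of $e$ or only on its column. A realization meets all rows and columns in the supports. Hence $E_\tau$ can contain a realization only if $\tau$ lies in
\[
\Pi=\{\tau\mid a_i(\tau)>c_i\text{ for all }i\in\cS\}.
\]
For $i\in\cI$, sort $E$ by increasing $c_i(e)$, and let $\pi_i(e)\in\{1,\dots,q\}$ be the place of $e$. Let $r_i(\tau)$ be the number of $e\in E$ with $c_i(e)<a_i(\tau)$, and put $r(\tau)=(r_i(\tau))_{i\in\cI}$. Then
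\begin{equation}\label{eq:rank}
E_\tau=\{e\in E\mid\pi_i(e)\le r_i(\tau)\text{ for all }i\in\cI\}\qquad\text{for }\tau\in\Pi .
\end{equation}

Let $K$ be the least power of $2$ that exceeds $q$. Repeated halving of all sides divides $\{0,\dots,K-1\}^{\cI}$ into a tree of \emph{cubes} of side $K,K/2,\dots,1$. For $\cT\subset\cS$ and $\varepsilon>0$, put
\[
\Pi_\varepsilon(\cT)=\{\tau\mid a_i(\tau)\ge c_i+\varepsilon\text{ for }i\in\cS,\text{ with equality for }i\in\cT\}\subset\Pi .
\]
A cube is \emph{live} if there is a balancing set $\cT$ such that the cube meets $r(\Pi_\varepsilon(\cT))$ for all sufficiently small $\varepsilon>0$. The parent of a live cube is live.

\begin{lemma}\label{lem:cubes}
The following assertions hold.
\begin{itemize}
\item[(a)] There are $O((K/k)^\kappa)$ live cubes of side $k$.
\item[(b)] After the sorting, $O(1)$ operations suffice to decide whether a cube $C$ is live and, if so, to find $\tau\in\Pi$ with $r(\tau)\in C$.
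\item[(c)] Every solution $F\subset E$ lies in a patch $E_\tau$ such that $\tau\in\Pi$ and $\{r(\tau)\}$ is live.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take one $\varepsilon$ that is small enough for all live cubes, and fix a balancing set $\cT$. For $\tau\in\Pi_\varepsilon(\cT)$, the vector $(a_i(\tau))_{i\in\cI}$ lies in an affine space of dimension $\rk(\cI\cup\cT)-\rk(\cT)\le\kappa$. The cube of side $k$ that contains $r(\tau)$ is determined by comparing each $a_i(\tau)$ with those $c_i(e)$ for which $k$ divides $\pi_i(e)$. This gives $O(K/k)$ hyperplanes, which cut the affine space into $O((K/k)^\kappa)$ cells.

(b) The conditions $r(\tau)\in C$ and $\tau\in\Pi_\varepsilon(\cT)$ form a system of $O(1)$ strict or weak linear inequalities in $(\tau,\varepsilon)$. Apply Fourier--Motzkin elimination. Note that the values of $\varepsilon$ for which the system is solvable form an interval.

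(c) Let $F\subset E_{\tau_0}$, so that $\tau_0\in\Pi$. Maximize $\sum_{i\in\cI}a_i(\tau)$ subject to
\[
a_i(\tau)\ge a_i(\tau_0)\quad(i\in\cI),\qquad a_i(\tau)\ge c_i+\varepsilon\quad(i\in\cS).
\]
For small $\varepsilon$, the point $\tau_0$ is feasible. The feasible region is compact because $W$ is bounded. An optimal point $\tau_\varepsilon$ satisfies $F\subset E_{\tau_\varepsilon}$. By duality, there are $\mu_i\ge0$, vanishing for the constraints that are not tight at $\tau_\varepsilon$, with
\[
\sum_{i\in\cI}(1+\mu_i)a_i+\sum_{i\in\cS}\mu_ia_i=0 .
\]
Thus $\cT=\{i\in\cS\mid\mu_i>0\}$ is balancing, and $\tau_\varepsilon\in\Pi_\varepsilon(\cT)$. Along some sequence $\varepsilon\to0$, both $\cT$ and $r(\tau_\varepsilon)$ are constant. By the last sentence of the proof of (b), this value of $r$ forms a live cube.
\end{proof}

Now suppose that $E$ contains a realization $F_0$, admissible or not. Let $\Sigma$ be a copy of $F_0$ that is disjoint from $E$ as a set of indices. Assign distinct numbers $z_u\in\{1,\dots,2q\}$ to the indices $u\in\Sigma\cup E$. For $u\in\Sigma$ and $e\in E$, put $A_{ue}=1/(z_u-z_e)$ if $u$ and $e$ lie in the same row, and $B_{eu}=1/(z_e-z_u)$ if they lie in the same column. All other entries of $A$ and $B$ are zero. With indeterminates $t_e$ and $T=\operatorname{diag}(t_e)_{e\in E}$, define
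\[
M=\begin{pmatrix}ATB&AT\\ B&I\end{pmatrix}.
\]

\begin{lemma}\label{lem:matrix}
For $\Sigma'\subset\Sigma$ and $D\subset E$, one has
\begin{equation}\label{eq:minor}
\det M[\Sigma'\cup D]=\sum_F\gamma_F\prod_{e\in F}t_e ,
\end{equation}
where $F$ runs over the subsets of $E\setminus D$ with the same $X$-rays as $\Sigma'$. Up to sign, each coefficient $\gamma_F=\det A_{\Sigma',F}\det B_{F,\Sigma'}$ is a quotient of two products of at most $2q^2$ numbers from $\{1,\dots,2q\}$. Once values are given to the $t_e$, the matrix $M$ can be stored with width $2s$ at a cost of $O(s^4)$ operations.
\end{lemma}

\begin{proof}
Eliminating the identity block shows that the minor is $\det(A_{\Sigma',E'}\,T[E']\,B_{E',\Sigma'})$, where $E'=E\setminus D$. Expand this by the Cauchy--Binet formula. After reordering, $A_{\Sigma',F}$ is block diagonal, with one Cauchy matrix for each row of the grid. It is singular unless all blocks are square, that is, unless $F$ and $\Sigma'$ have the same row sums. If they do, Cauchy's determinant formula gives a quotient of two products of at most $q^2$ non-zero differences of the $z_u$. The same argument applies to $B$ and the columns.

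Write $M=LR$ with $L=\binom{AT}{I}$ and $R=(B\;\;I)$. Then
\[
ZM-MZ=\begin{pmatrix}(Z_\Sigma A-AZ_E)T\\0\end{pmatrix}R+L\begin{pmatrix}Z_EB-BZ_\Sigma&0\end{pmatrix}.
\]
Here, $Z_\Sigma A-AZ_E$ is the $0$--$1$ matrix of the relation `same row'. It is the product of two point--row incidence matrices, with inner dimension at most $s$. Likewise, $Z_EB-BZ_\Sigma$ factors through the columns. Each point lies in just one row and one column, so the resulting matrices $P$ and $Q$ cost $O(q^2+qs)$ operations. So does the diagonal of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Compute the classes by Proposition~\ref{prop:classes}, and treat each class $E$ as follows.

\emph{Step 1:} Search for a realization $F_0\subset E$. This is a flow problem from rows to columns, with one arc of capacity $1$ for each point of $E$. Augmenting paths solve it with $O(s^4)$ operations. Discard $E$ if there is no realization.

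\emph{Step 2:} Put $\Gamma=(2q)^{2q^2}$ and $t=1+\Gamma^2$. Give the $j$th point $e$ of $E$ the value $t_e=t^{2^j}$, computed by repeated squaring. Different sets $F$ in \eqref{eq:minor} then yield different powers of $t$, and $\Gamma^{-1}\le|\gamma_F|\le\Gamma$. By Cauchy's bound for the roots of a polynomial, no non-empty subsum of \eqref{eq:minor} vanishes. In particular, every $M[\Sigma']$ is invertible, since $\Sigma'$ is a copy of a subset of $E$. Moreover,
\begin{equation}\label{eq:test}
\det M[\Sigma\cup D]\ne0\iff E\setminus D\text{ contains a realization.}
\end{equation}
Compute $\det M[\Sigma]$ and $M/\Sigma$ by Lemma~\ref{lem:elim}, with $O(s^{2+\omega})$ operations.

\emph{Step 3:} For a cube $C$ of side $k$ with least corner $r^-$ and greatest corner $r^+$, let
\begin{align*}
D(C)&=\{e\in E\mid\pi_i(e)>r_i^+\text{ for some }i\in\cI\},\\
U(C)&=\{e\in E\setminus D(C)\mid\pi_i(e)>r_i^-\text{ for some }i\in\cI\}.
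\end{align*}
These are the points that are excluded throughout $C$ and those that are still undecided. One has $|U(C)|\le lk$. Traverse the tree of live cubes, keeping the set $U(C)$ and
\[
\Delta(C)=\det M[\Sigma\cup D(C)],\qquad M(C)=\bigl(M/(\Sigma\cup D(C))\bigr)[U(C)],
\]
the latter stored with width $2s$. At the root, $D(C)$ is empty and Step~2 supplies these objects.

For a live child $C'$ of $C$, one has $D(C)\subset D(C')$. The sets $D(C')\setminus D(C)$ and $U(C')$ are disjoint subsets of $U(C)$, and they are found with $O(k)$ operations. Apply Lemma~\ref{lem:elim} to $M(C)$ and these two sets; its assumption holds by \eqref{eq:schur} and \eqref{eq:test}. This yields $\Delta(C')$ and, if it is non-zero, $M(C')$. If $\Delta(C')=0$, then \eqref{eq:test} shows that $\Delta$ vanishes on all descendants of $C'$, and we abandon $C'$.

\emph{Step 4:} For each live cube $C$ of side $1$ with $\Delta(C)\ne0$, output $(E,\tau)$, with $\tau$ from Lemma~\ref{lem:cubes}(b). Here, $E_\tau=E\setminus D(C)$ by \eqref{eq:rank}. By \eqref{eq:test} and Lemma~\ref{lem:cubes}, the list solves \textsc{Localization} and has $O(s^{2\kappa})$ entries.

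Each cube has at most $2^l$ children. The cost of Steps~3 and~4 is therefore
\[
O\Bigl(\sum_{k=1,2,4,\dots,K}(K/k)^\kappa\,k^2\min(k,s)^{\omega-2}\Bigr).
\]
For $\kappa\ge3$, the sum is at most $K^\kappa\sum_kk^{\omega-\kappa}=O(s^{2\kappa})$. For $\kappa\le2$, each of its $O(\log s)$ terms is at most $K^2s^{\omega-2}=O(s^{2+\omega})$.

The list decides \textsc{Consistency}, and one more flow computation on a listed patch solves \textsc{Reconstruction}. For \textsc{Uniqueness}, let $F$ be the given set. Once the numbers $\max_{e\in F}\pi_i(e)$ are known, $O(1)$ operations decide whether a listed patch contains $F$. If it does not, it contains another solution. If it does, it contains another solution exactly when $\Delta(C)\ne\gamma_F\prod_{e\in F}t_e$. The right-hand side is computed once, by Cauchy's formula, with $O(q^2)$ operations.

Finally, let $W$ be algebraic. The geometric computations then involve numbers with $O(\beta)$ bits from a fixed real number field. Carry out the matrix computations modulo a prime between $s^c$ and $2s^c$, found by random sampling, where $c$ is a large constant. Choose the $t_e$ independently and uniformly at random. The $\gamma_F$ stay non-zero modulo this prime. In a run with indeterminates, the tests of pivot blocks for singularity and the comparisons above amount to zero tests of $s^{O(1)}$ subsums of \eqref{eq:minor}, each of degree at most $q$. A non-zero subsum vanishes at the random point with probability at most $q/s^c$ (Schwartz, 1980). For large $c$, all tests thus have the correct outcome with the required probability.
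\end{proof}

\subsection{Lower Bounds for Two Directions}

Let $\cT$ be a balancing set that attains $\kappa\ge1$. Rescale the facet inequalities so that
\begin{equation}\label{eq:balance}
\sum_{i\in\cI\cup\cT}a_i=0 .
\end{equation}
Let $V$ be the common kernel of the $a_i$ with $i\in\cT$. Number the facets so that $1,\dots,\kappa\in\cI$ and $a_1,\dots,a_\kappa$ are linearly independent on $V$. Put $\varepsilon_0=1/(4l)$. Let $\mathcal B$ be the set of all $\psi\in V$ such that $a_i(\psi)$ is within $\varepsilon_0$ of an integer for every $i\in\cI$.

We shall place many grid points close to each oblique facet, and choose the line sums so that certain rectangles of the grid must be almost as full as the window permits. First, we need places for the lines. Call $x,y\in\R^h$ \emph{adjacent} if $(x,y)\in W^\circ$.

\begin{lemma}\label{lem:sites}
There are points $w_i=(x_i,y_i)$ in the relative interiors of the facets $i\in\cI$, and finite sets $\mathcal X,\mathcal Y\subset\R^h$ that avoid the $x_i$ and the $y_i$, respectively, with the following properties.
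\begin{itemize}
\item[(a)] The bipartite adjacency graph between $\mathcal X$ and $\mathcal Y$ is connected. Each $x_i$ is adjacent to an element of $\mathcal Y$, and each $y_i$ to an element of $\mathcal X$.
\item[(b)] Call the $x_i$ and the elements of $\mathcal X$ \emph{row sites}, and define \emph{column sites} likewise. The only pairs of a row site and a column site that lie on $\partial W$ are the pairs $(x_i,y_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both projections map the hyperplane of an oblique facet onto $\R^h$. If the $w_i$ are chosen independently and uniformly in their facets, then $(x_i,y_{i'})$ has a density for $i\ne i'$. So we can ensure that these pairs avoid $\partial W$.

By obliqueness, $w_i$ can be moved into $W^\circ$ by changing only its first component, and also by changing only its second. As $W^\circ$ is open and connected, all resulting points can be joined by finite chains in $W^\circ$ in which consecutive points share a component. Let $\mathcal X$ and $\mathcal Y$ consist of the components that occur. Then (a) holds, and it survives small perturbations of $\mathcal X$ and $\mathcal Y$ with the $w_i$ kept fixed. The slices $\{x_i\}\times\R^h$ and $\R^h\times\{y_i\}$ meet $W^\circ$, so they meet $\partial W$ in relative null sets. Hence a generic perturbation gives the remaining claims.
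\end{proof}

For an integer $N\ge2$, write each $u\in\{0,\dots,2N^2-1\}$ as
\[
u=2Nf(u)+2g(u)+e(u),\qquad 0\le f(u),g(u)<N,\quad e(u)\in\{0,1\}.
\]
Let sets $P_{ij},Q_{ij}\subset\{0,\dots,N-1\}$ be given for $i\in\cI$ and $1\le j\le L$, where $L\ge1$. A vector $u\in\{0,\dots,2N^2-1\}^{\cI}$ is \emph{accepted} if, for every $j$, there is an $i$ with $f(u_i)\in P_{ij}$ or $g(u_i)\in Q_{ij}$.

\begin{proposition}\label{prop:encode}
There is a constant $c_0>0$ such that, for any such sets, there are $\eta>0$ and data with $N\le s=O(L^3N)$ and grid $G\subset\On$ for which the following holds. Put
\[
u_i(\tau)=N^2+\lfloor a_i(\tau)/\eta+3\varepsilon_0\rfloor\qquad(i\in\cI).
\]
\begin{itemize}
\item[(a)] If $G_\tau$ contains a realization, then $u(\tau)$ is accepted.
\item[(b)] If $\psi\in\mathcal B$, $\|\psi\|\le c_0N^2$ and $u(\eta\psi)$ is accepted, then $G_{\eta\psi}$ contains a realization $F$ such that $F\subset G_\tau$ implies $u(\tau)=u(\eta\psi)$.
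\end{itemize}
For algebraic $W$, the data have $\beta=O(\log s)$ and can be computed in time $N(L\log N)^{O(1)}$.
\end{proposition}

\begin{proof}
\emph{Step 1: Constants.} Apply Lemma~\ref{lem:sites}, and choose relative interior points $w_i$ of the facets $i\in\cT$ as well. Take $\rho>0$ so small that all pairs of sites other than the $w_i$ have distance more than $\rho$ from $\partial W$, and that all facet inequalities except the $i$th hold strictly within distance $\rho$ of $w_i$, for $i\in\cI\cup\cT$. Choose vectors with
\[
a_i(x_i',0)=a_i(0,y_i')=1\quad(i\in\cI),\qquad a_i(w_i')=1\quad(i\in\cT).
\]
Let $c\ge1$ bound their norms and the operator norms of the $a_i$. Put
\[
\delta=\rho/(6c^2),\qquad\eta=2c\delta/N^2 .
\]
For each of the $d$ coordinates, choose two points of $W^\circ$ at which it is within $\delta/2$ of its maximum and of its minimum on $W$, respectively. Take $\delta'\in(0,\delta/2)$ such that these $2d$ points have distance more than $2\delta'$ from $\partial W$, and put $c_0=\delta'/(2c\delta)$. These points and the points $w_i-2\varepsilon_0\eta w_i'$ with $i\in\cT$ are the \emph{anchors}. There are $n_0=2d+|\cT|$ of them.

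\emph{Step 2: A counting function.} Let $\alpha_j=n_0+2j$ and $\alpha_j'=n_0+2(L+1-j)$. Square brackets denote the truth value of a statement. For $0\le f,g<N$, define multiplicities
\begin{align*}
\mu_{ij}(2Nf)&=\alpha_j+[f\in P_{ij}],&\mu_{ij}(2Nf+1)&=\alpha_j-[f\in P_{ij}],\\
\nu_{ij}(2g)&=\alpha_j'+[g\in Q_{ij}],&\nu_{ij}(2g+1)&=\alpha_j'-[g\in Q_{ij}].
\end{align*}
All other values are zero, and $\mu_{i0}=\nu_{i,L+1}=0$. Then $\mu_{ij}$ increases and $\nu_{ij}$ decreases with $j$. For $0\le u<2N^2$, with digits $f,g,e$, we claim that
\begin{equation}\label{eq:count}
C_{ij}(u):=\sum_{k+k'\le u}\mu_{ij}(k)\nu_{ij}(k')
=\alpha_j\alpha_j'(2u+1)+\alpha_j[g\in Q_{ij}]+\nu_{ij}(2g+e)[f\in P_{ij}].
\end{equation}
If $P_{ij}$ and $Q_{ij}$ are empty, this holds because there are $u+1$ contributing pairs $(k,k')$ with $k$ even and $u$ with $k$ odd. Now move one unit of $\nu_{ij}$ from $2g'+1$ to $2g'$ for each $g'\in Q_{ij}$. Such a move gains the multiplicity of $k=u-2g'$, which is $\alpha_j[g'=g]$. Then move one unit of $\mu_{ij}$ from $2Nf'+1$ to $2Nf'$ for each $f'\in P_{ij}$. This gains $\nu_{ij}(u-2Nf')=\nu_{ij}(2g+e)[f'=f]$, and \eqref{eq:count} follows. Each of the last two terms in \eqref{eq:count} is either zero or at least $n_0+1$. Put
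\[
t_j=\alpha_j\alpha_j'\,|\cI|\,(2N^2+1)+n_0+1 .
\]

\emph{Step 3: The lines.} Each anchor $(x,y)$ receives a row at position $x$ and a column at position $y$. Every other line belongs to a site and has a \emph{level} in $\{0,\dots,L\}$. For $i\in\cI$, $1\le j\le L$ and all $k,k'$, take
\begin{itemize}
\item $\mu_{ij}(k)-\mu_{i,j-1}(k)$ rows with site $x_i$, level $j-1$ and \emph{label} $k$, at position $x_i+\eta(k-N^2-2\varepsilon_0)x_i'$;
\item $\nu_{ij}(k')-\nu_{i,j+1}(k')$ columns with site $y_i$, level $j$ and label $k'$, at position $y_i+\eta k'y_i'$.
\end{itemize}
Distribute $t_j$ in integer \emph{shares}, as evenly as possible, among the labelled rows of level $j-1$, and once more among the labelled columns of level $j$. Each of these groups has at least $4N$ lines. Hence there is an integer $R=O(L^2N)$ that bounds all shares as well as the number of labelled lines. For each level and each site in $\mathcal X$ (resp., $\mathcal Y$), add a \emph{bundle} of $2R$ rows (resp., columns) whose position is that site. Note that the number of lines with a given site and level is always even.

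By Lemma~\ref{lem:approx}, there are pairwise distinct rows and columns with $\xi,\xi'\in\on$ whose positions differ from those prescribed by at most $\chi=\min(\delta',\varepsilon_0\eta/(2c))$. To make them distinct, first move the prescribed positions by at most $\chi/2$ to rational points that are $\Omega(\chi/s)$ apart. All intersection points lie in $\On$.

A grid point is \emph{inner} if its two sites are adjacent, and \emph{$i$-critical} if they are $x_i$ and $y_i$. Let $\|\tau\|\le\delta$, and let $z$ be a grid point that is not on an anchor line. Then $z^\star-\tau$ is within $4c^2\delta+2\delta\le\rho$ of the pair of sites of $z$. Thus a non-critical $z$ lies in $G_\tau$ if and only if it is inner. An $i$-critical $z$ with labels $k,k'$ lies in $G_\tau$ if and only if
\begin{equation}\label{eq:crit}
k+k'<N^2+a_i(\tau)/\eta+\varepsilon_z ,
\end{equation}
where $\varepsilon_z\in(\varepsilon_0,3\varepsilon_0)$ accounts for the approximation. Condition \eqref{eq:crit} implies $k+k'\le u_i(\tau)$. If $\tau/\eta\in\mathcal B$, the two conditions are equivalent.

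\emph{Step 4: The line sums.} Define $Y_0\colon G\to[0,1]$ as follows. At an inner point, its value is $1$, $1/2$ or $0$ according as the row level is less than, equal to or greater than the column level. Where the two lines of an anchor meet, its value is $1$. All other values are $0$. By the parity noted above, $Y_0$ has positive integer line sums. The data are these sums, increased on the labelled lines by their shares.

For $1\le j\le L$, let $I_j$ be the set of rows of level less than $j$, and $J_j$ the set of columns of level at least $j$. The anchor lines belong to the complements $I_j^c$ and $J_j^c$. The labels at $x_i$ in $I_j$ have the multiplicities $\mu_{ij}$, and those at $y_i$ in $J_j$ have the multiplicities $\nu_{ij}$. Let $K_j$ be the number of inner points in $I_j\times J_j$. Every real function $Y$ on $G$ whose line sums are the data satisfies
\begin{equation}\label{eq:cut}
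Y(I_j\times J_j)-Y(I_j^c\times J_j^c)=K_j-n_0+t_j ,
\end{equation}
where $Y(\cdot)$ denotes the sum of the values. Indeed, the left-hand side is the total of the row sums over $I_j$ minus the total of the column sums over $J_j^c$. To this difference, $Y_0$ contributes $K_j-n_0$, and the shares contribute $(t_1+\dots+t_j)-(t_1+\dots+t_{j-1})$.

\emph{Step 5: Proof of} (a). Let $F\subset G_\tau$ be a realization. It meets all anchor lines. Hence each coordinate takes values on $F^\star$ within $\delta$ of both of its extreme values on $W$, which forces $\|\tau\|\le\delta$. It follows that $|a_i(\tau)|/\eta\le N^2/2$, so $0\le u_i(\tau)<2N^2$.

For $i\in\cT$, the form $a_i$ depends on one component only. So it takes the same value at some point of $F^\star$ as at the approximated $i$th anchor, and this value exceeds $b_i-3\varepsilon_0\eta$. Therefore, $a_i(\tau)/\eta>-3\varepsilon_0$. By \eqref{eq:balance}, we get $\sum_{i\in\cI}(a_i(\tau)/\eta+3\varepsilon_0)\le3l\varepsilon_0<1$, whence
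\begin{equation}\label{eq:sum}
\sum_{i\in\cI}u_i(\tau)\le|\cI|N^2 .
\end{equation}
By Step~3, $F$ has at most $K_j+\sum_iC_{ij}(u_i(\tau))$ points in $I_j\times J_j$. Thus \eqref{eq:cut} gives
\[
\sum_{i\in\cI}C_{ij}(u_i(\tau))\ge t_j-n_0>\alpha_j\alpha_j'\,|\cI|\,(2N^2+1).
\]
In view of \eqref{eq:sum}, one of the last two terms of \eqref{eq:count} must be non-zero for some $i$. As this holds for every $j$, the vector $u(\tau)$ is accepted.

\emph{Step 6: Proof of} (b). Put $\tau_0=\eta\psi$ and $u=u(\tau_0)$. Since $\tau_0\in V$ and $\|\tau_0\|\le\delta'$, the support of $Y_0$ lies in $G_{\tau_0}$. The number $u_i-N^2$ is the integer nearest to $a_i(\psi)$, and $\sum_{i\in\cI}a_i(\psi)=0$. Hence $\sum_iu_i=|\cI|N^2$. Because $u$ is accepted, \eqref{eq:count} yields
\begin{equation}\label{eq:surplus}
\sum_{i\in\cI}C_{ij}(u_i)-t_j\ge0\qquad(1\le j\le L).
\end{equation}

We modify $Y_0$ in three stages. First, put the value $1$ at all critical points of $G_{\tau_0}$ whose row level is less than their column level. The line sums now differ from the data only on the labelled lines, and by at most $R$ on each.

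Second, correct each labelled line by spreading its error evenly over its $2R$ intersections with one adjacent bundle of the same level. The values there were $1/2$, so they stay in $[0,1]$. The remaining errors are constant on each bundle. Their absolute values add up to at most $R^2$, and their totals over the rows and over the columns agree.

Third, form a tree whose vertices are the bundles. On each level, take a spanning tree of the graph in Lemma~\ref{lem:sites}(a). For $1\le j\le L$, add a \emph{link} between a row bundle of level $j$ and an adjacent column bundle of level $j-1$. Removing leaves one by one, we find edge weights whose sum at each bundle is the total correction required there. Each weight has absolute value at most $R^2$. Spread it evenly over the $4R^2$ inner points of its edge.

The resulting function $Y$ has the prescribed line sums and is supported in $G_{\tau_0}$. The third stage changed the values by at most $1/4$, starting from $1/2$ within a level and from $0$ on the links. Moreover, $Y(I_j\times J_j)=K_j+\sum_iC_{ij}(u_i)$, while $Y(I_j^c\times J_j^c)$ is $n_0$ plus the weight of the $j$th link. By \eqref{eq:cut}, this weight is the non-negative number in \eqref{eq:surplus}. Thus $0\le Y\le1$.

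The incidence matrix of a bipartite graph is totally unimodular. Hence the fractional values of $Y$ can be rounded to $0$ or $1$ without changing the line sums. This gives a realization $F\subset G_{\tau_0}$ that contains all points with $Y=1$. In particular, for each $i\in\cI$, it contains an $i$-critical point of $I_1\times J_1$ with $k+k'=u_i$. If $F\subset G_\tau$, then $\|\tau\|\le\delta$ by Step~5, and \eqref{eq:crit} gives $u_i(\tau)\ge u_i$ for all $i$. By \eqref{eq:sum}, equality holds throughout.

Finally, for algebraic $W$, all fixed points and constants above can be chosen algebraic. The precision required in Step~3 is $s^{-O(1)}$, so the last claim follows from Lemma~\ref{lem:approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The map $(a_1,\dots,a_\kappa)$ sends $V$ onto $\R^\kappa$, and $\mathcal B$ is relatively dense in $V$ by Lemma~\ref{lem:bohr}. Hence there is a constant $D\in\mathbb{N}$ with the following property. For every $k\in\Z^\kappa$, there is a $\psi\in\mathcal B$ of norm $O(1+\|k\|)$ such that the integer nearest to $a_i(\psi)$ lies in $[k_i,k_i+2D)$ for $1\le i\le\kappa$.

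Let $N_0\in\mathbb{N}$ and $N=2D'N_0$, where $D'\ge D$ is a large integer constant. Given numbers $f_i,g_i\in\{0,\dots,N_0-1\}$ for $1\le i\le\kappa$, take $k_i=2Nf_i+2Dg_i$. Then $1+\|k\|\le N^2/D'$, so the corresponding $\psi$ has norm at most $c_0N^2$. For $u=u(\eta\psi)$, one has $f(u_i)=N/2+f_i$, and therefore
\begin{equation}\label{eq:decode}
f(u_i)\bmod N_0=f_i,\qquad\lfloor g(u_i)/D\rfloor\bmod N_0=g_i\qquad(1\le i\le\kappa).
\end{equation}

(a) Take $L=1$ and $P_{11}=\{0,\dots,N-1\}$, so that every vector is accepted. The $N_0^{2\kappa}$ choices of the $f_i$ and $g_i$ give different vectors $u$. By Proposition~\ref{prop:encode}(b), no two of the corresponding solutions lie in a common patch. Since $s=\Theta(N_0)$, the claim follows.

(b) Split the variables into $2\kappa$ blocks of size $v'=\lceil v/(2\kappa)\rceil$, adding dummy variables if necessary. Number the $N_0=2^{v'}$ assignments of each block. For $i\le\kappa$, let $P_{ij}$ consist of those $f$ for which assignment number $f\bmod N_0$ of block $2i-1$ satisfies clause $j$. Let $Q_{ij}$ consist of those $g$ for which assignment number $\lfloor g/D\rfloor\bmod N_0$ of block $2i$ satisfies it. For all other $i$, both sets are empty.

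An accepted vector determines a satisfying assignment. Conversely, by \eqref{eq:decode}, a satisfying assignment gives a vector $\psi$ as in Proposition~\ref{prop:encode}(b). So the data have a solution if and only if the formula is satisfiable. They have $s=O(L^32^{v/(2\kappa)})$ and $\beta=O(v+\log L)$, and they are computed deterministically in time $2^{v/(2\kappa)}(v+L)^{O(1)}$. As $2\kappa-\varepsilon\ge1$, the stated bound follows.
\end{proof}

\subsection{Intractability for Three or More Directions}

We start from the following special case of the results of Gardner \emph{et al.} (1999).

\begin{proposition}\label{prop:ggp}
For finite subsets of $\Z^2$ and the directions $(1,0)$, $(0,1)$ and $(1,1)$, the problems \textsc{Consistency} and \textsc{Uniqueness} are NP-complete.
\end{proposition}

Four directions in $\On$ may have an irrational cross ratio, in which case they are not a linear image of lattice directions. We therefore add directions one at a time, by a variant of the doubling that is familiar from the construction of switching components.

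\begin{lemma}\label{lem:double}
Let $2\le j<m$. Let $p$ be data for $o_1,\dots,o_j$ with grid $G\subset\On$ and with $p_i\le X_{o_i}G$ for all $i$. In polynomial time, one can compute $v\in\On$ and data $p'$ for $o_1,\dots,o_{j+1}$, with grid in $\On$, whose realizations are exactly the sets
\[
F\cup\bigl(v+(G\setminus F')\bigr),
\]
where $F$ and $F'$ are realizations of $p$ with $X_{o_{j+1}}F=X_{o_{j+1}}F'$. The sets $G$ and $v+G$ are disjoint.
\end{lemma}

\begin{proof}
Let $G$ lie in the disc of radius $R$ about $0$. There is a constant $c$ such that, for $i\le j$, two lines through this disc in the directions $o_i$ and $o_{j+1}$ meet within distance $cR$ of $0$. Let $v$ be an integer multiple of $o_{j+1}$ with $|v|>2cR$. For $i\le j$, no line in direction $o_i$ meets both $G$ and $v+G$. Let $p_i'$ be the sum of $p_i$ and the translate of $X_{o_i}G-p_i$ by $v$, and let $p'_{j+1}=X_{o_{j+1}}G$.

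Consider a point $z$ of the new grid. For each $i\le j$, it lies either on a line of the support of $p_i$, and then $|z|\le cR$, or on the translate of such a line, and then $|z-v|\le cR$. The same alternative must hold for all $i$, so $z\in G\cup(v+G)$. Every subset of this union has the displayed form with $F,F'\subset G$. It has the first $j$ prescribed $X$-rays if and only if $F$ and $F'$ realize $p$. It has the last one if and only if $X_{o_{j+1}}F=X_{o_{j+1}}F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
A positive integer multiple of $o_3$ equals $\xi o_1+\xi'o_2$ with non-zero $\xi,\xi'\in\on$. The linear map with $(1,0)\mapsto\xi o_1$ and $(0,1)\mapsto\xi'o_2$ turns an instance from Proposition~\ref{prop:ggp} into data for $o_1,o_2,o_3$ whose grid lies in $\On$. The realizations correspond bijectively.

Apply Lemma~\ref{lem:double} $m-3$ times. If its assumption $p_i\le X_{o_i}G$ fails, there is no realization, and we output a fixed negative instance. Since $F'=F$ is always allowed in the lemma, $p'$ has a realization if and only if $p$ has one. Moreover, $F\cup(v+(G\setminus F))$ is the only realization of $p'$ if and only if $F$ is the only realization of $p$.

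It remains to make all realizations admissible. For $d=0$, they already are. Otherwise, we use a contraction of the internal space, as in Huck (2009b). Multiplication by the real number $\theta^k$, with $\theta$ from Lemma~\ref{lem:approx}, preserves all directions and maps $\On$ into itself. It shrinks the star image of the grid by a factor of at least $2^k$. For some $k$ that is polynomial in the input size, this image fits into a fixed ball in $W^\circ$. Then every subset of the grid is admissible. This proves the NP-hardness of \textsc{Consistency}, hence of \textsc{Reconstruction}, and of \textsc{Uniqueness}.

For an algebraic polytope, a subset $F$ of a class serves as a certificate. Its admissibility amounts to the solvability of the $l$ inequalities $a_i(\tau)>\max_{e\in F}a_i(e^\star)-b_i$, which can be checked in polynomial time.

The class of Penrose model sets of Baake \& Huck (2007) is closed under translations. Up to translation, each member lies in $\mathcal O_5$ and contains all $z\in1+5\mathcal O_5$ with $z^\star$ in a certain pentagon. Multiply the instance by $5\theta^k$ instead of $\theta^k$, and choose $z_0\in1+5\mathcal O_5$ with $z_0^\star$ in the interior of that pentagon. For a suitable $k$ of polynomial size, the translate of the grid by $z_0$ lies in the model set, and the same conclusion follows.
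\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Baake, M., Gritzmann, P., Huck, C., Langfeld, B. \& Lord, K. (2006). Discrete tomography of planar model sets. \emph{Acta Cryst.} A\textbf{62}, 419--433.
\item Baake, M. \& Huck, C. (2007). Discrete tomography of Penrose model sets. \emph{Philos. Mag.} \textbf{87}, 2839--2846; arXiv:math-ph/0610056.
\item Bringmann, K., K\"unnemann, M. \& Nusser, A. (2021). Discrete Fr\'echet distance under translation: conditional hardness and an improved algorithm. \emph{ACM Trans. Algorithms} \textbf{17}, Article 25.
\item Bunch, J. R. \& Hopcroft, J. E. (1974). Triangular factorization and inversion by fast matrix multiplication. \emph{Math. Comp.} \textbf{28}, 231--236.
\item Chazelle, B. (1993). Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.} \textbf{9}, 145--158.
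\item Chen, L., Kyng, R., Liu, Y. P., Peng, R., Probst Gutenberg, M. \& Sachdeva, S. (2022). Maximum flow and minimum-cost flow in almost-linear time. \emph{Proc. 63rd FOCS}, 612--623.
\item Cygan, M. \emph{et al.} (2016). On problems as hard as CNF-SAT. \emph{ACM Trans. Algorithms} \textbf{12}, Article 41.
\item Do\u{g}an, M. L., Lysikov, V., Sakabe, K. \& Walter, M. (2026). Tensor value and the 9/4 bound for matrix multiplication. arXiv:2611.09716.
\item Gardner, R. J., Gritzmann, P. \& Prangenberg, D. (1999). On the computational complexity of reconstructing lattice sets from their X-rays. \emph{Discrete Math.} \textbf{202}, 45--71.
\item Gohberg, I., Kailath, T. \& Olshevsky, V. (1995). Fast Gaussian elimination with partial pivoting for matrices with displacement structure. \emph{Math. Comp.} \textbf{64}, 1557--1576.
\item Gritzmann, P. \& Langfeld, B. (2008). On the index of Siegel grids and its application to the tomography of quasicrystals. \emph{European J. Combin.} \textbf{29}, 1894--1909.
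\item Harvey, N. J. A. (2009). Algebraic algorithms for matching and matroid problems. \emph{SIAM J. Comput.} \textbf{39}, 679--702.
\item Huck, C. (2009a). Discrete tomography of icosahedral model sets. \emph{Acta Cryst.} A\textbf{65}, 240--248; arXiv:0705.3005.
\item Huck, C. (2009b). Uniqueness in discrete tomography of Delone sets with long-range order. \emph{Discrete Comput. Geom.} \textbf{42}, 740--758; arXiv:0711.4525.
\item Kundu, M., Panolan, F., Saurabh, S., Xue, J. \& Zehavi, M. (2026). After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668.
\item Lov\'asz, L. (1979). On determinants, matchings, and random algorithms. \emph{Fundamentals of Computation Theory}, 565--574. Berlin: Akademie-Verlag.
\item OpenAI (2026). An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math.
\item Schwartz, J. T. (1980). Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} \textbf{27}, 701--717.
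\item Washington, L. C. (1997). \emph{Introduction to Cyclotomic Fields}, 2nd ed. New York: Springer.
\item Williams, R. (2005). A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret. Comput. Sci.} \textbf{348}, 357--365.
\end{list}}

\end{document}
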